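\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\diff}{diff}
\DeclareMathOperator{\Alt}{Alt}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof that planar graphs with $\Delta\le 8$\\ are totally $10$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is totally $k$-choosable if its vertices and edges can be properly
colored from arbitrary lists of size $k$. Bonamy, Pierron and Sopena showed that
planar graphs of maximum degree at most $8$ are totally $10$-choosable, by a long
computer-assisted discharging argument. We give a short proof that uses no
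discharging, no reducible configurations and no computer. It combines Thomassen's
induction with a congruence of Glynn modulo $5$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \emph{total coloring} of a graph $G$ assigns
colors to its vertices and edges so that adjacent or incident elements never
share a color. The least possible number of colors is $\chi''(G)$. In the list
version, every vertex and every edge must take its color from a list of its own.
If this can be done whenever all lists have size $k$, then $G$ is \emph{totally
$k$-choosable}, and the least such $k$ is $\chi''_\ell(G)$.

If $G$ has maximum degree $\Delta$, then
$\Delta+1\le\chi''(G)\le\chi''_\ell(G)$. The second inequality was long
conjectured to be an equality, until Noel~\cite{noel} gave a cubic
counterexample. That example does not contradict the list analogue of the Total
Coloring Conjecture.

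\begin{conjecture}\label{conj}
Every graph $G$ satisfies $\chi''_\ell(G)\le\Delta(G)+2$.
\end{conjecture}

Table~\ref{tab} lists the bounds for planar graphs that are closest to our
subject.

\begin{table}[ht]
\centering
\begin{tabular}{|l|ll|c|}
\hline
List edge coloring & $\le\Delta+1$ & for $\Delta\ge8$ & \cite{bonamy}\\
 & $\le\Delta$ & for $\Delta\ge12$ & \cite{bkw}\\
\hline
List total coloring & $\le\Delta+2$ & for $\Delta\ge9$ or $\Delta\le3$ & \cite{borodin,jms}\\
 & $\le\Delta+2$ & for $\Delta=8$ & \cite{bps}\\
 & $\le\Delta+1$ & for $\Delta\ge12$ & \cite{bkw}\\
\hline
\end{tabular}
\caption{List sizes that suffice for planar graphs.}\label{tab}
\end{table}

The case $\Delta=8$ is due to Bonamy, Pierron and Sopena. Their proof, the only
one we know of, has 22 families of reducible configurations, most of them with
several subcases. It uses a computer both for reductions and for the discharging.
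Our purpose is to give a short proof of their theorem.

\begin{theorem}[\cite{bps}]\label{thm:main}
If $G$ is planar and $\Delta(G)\le8$, then $G$ is totally $10$-choosable.
\end{theorem}

As in~\cite{bps}, Borodin's bound $\chi''_\ell\le\Delta+2$ for planar graphs with
$\Delta\ge9$~\cite{borodin} then gives the following.

\begin{corollary}
Conjecture~\ref{conj} holds for planar graphs with $\Delta\ge8$.
\end{corollary}

We use the polynomial method of Alon and Tarsi~\cite{at}, with one determinant
for each vertex. For edge coloring, this approach appears in the work of
Ellingham and Goddyn~\cite{eg} and of H\"aggkvist and Janssen~\cite{hj}; the
latter also leave gaps in the sets of exponents. The difficulty is to rule out
cancellation, and we do so with a congruence of Glynn~\cite{glynn98,glynn10}.
Jafari~\cite{jafari} recently used this congruence to list edge color $K_{p-1}$,
for $p$ prime, by passing from a polynomial on the edges to a polynomial on the
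vertices. Lemma~\ref{lem:transfer} is a passage of the same kind. Planarity
enters through Thomassen's induction~\cite{thomassen}. Up to reversal, the
orientation it produces is the one studied by Kozik and Podkanowicz~\cite{kp};
see also Gu and Zhu~\cite{guzhu}. Deleting a few edges to make an Alon--Tarsi
count nonzero, as we do in Lemma~\ref{lem:N}, is in the spirit of Grytczuk and
Zhu~\cite{gz}.

\subsection*{Organization of the paper}

Section~\ref{sec:overview} defines a structure called a \emph{layout} and splits
Theorem~\ref{thm:main} into two propositions. Section~\ref{sec:tech} contains the
algebraic tools. Section~\ref{sec:color} turns a layout into a coloring, and
Section~\ref{sec:planar} constructs a layout. Apart from basic facts on plane
graphs, the proof of Theorem~\ref{thm:main} quotes only Hall's theorem and the
Combinatorial Nullstellensatz.

\section{Proof overview}\label{sec:overview}

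\subsection{Notation}

In an oriented graph $G=(V,E)$, the arc $xv$ goes from its \emph{tail} $x$ to its
\emph{head} $v$. For $S\subseteq E$, we write $d^+_S(v)$ and $d^-_S(v)$ for the
numbers of arcs of $S$ leaving and entering $v$, and we omit the subscript when
$S=E$. A set $D$ of arcs, possibly empty, is \emph{Eulerian} if
$d^+_D(v)=d^-_D(v)$ for all $v$. Put
\[
\diff(S)=\sum_{D\subseteq S,\ D\text{ Eulerian}}(-1)^{|D|}.
\]
The coefficient of a monomial $m$ in a polynomial $Q$ is written $[m]Q$.

\subsection{Layouts}

A \emph{layout} of $G$ consists of an orientation, a linear order $\prec$ on $V$,
a set of arcs called \emph{red}, and a partition $E=B\cup N\cup Z$ with the
following properties, where $F=B\cup N$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} At most two non-red arcs leave each vertex.
\item\label{P2} If $xv$ is red, then $v$ precedes $x$ and all other neighbors of
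$x$.
\item\label{P3} Every vertex $v$ satisfies $d^-_F(v)\le4$ and
$d^+(v)+d^-_Z(v)\le4$.
\item\label{P4} If $xv\in Z$ is not red and $d^+(v)=3$, then $d^+_F(x)\le1$.
\item\label{P5} The arcs of $N$ are red and have distinct heads, and
$\diff(B)\not\equiv0\pmod5$.
\end{enumerate}
By~\ref{P2}, at most one red arc leaves a vertex $x$. If there is one, its head
is the \emph{parent} $\pi(x)$ of $x$. With~\ref{P1}, this shows that all
out-degrees are at most $3$, and that every vertex of out-degree $3$ has a
parent.

Since planar graphs are $5$-degenerate, Theorem~\ref{thm:main} follows from the
next two statements.

\begin{proposition}\label{prop:color}
Every $5$-degenerate graph that has a layout is totally $10$-choosable.
\end{proposition}

\begin{proposition}\label{prop:planar}
Every planar graph with $\Delta\le8$ has a layout.
\end{proposition}

To prove Proposition~\ref{prop:color}, we look for a monomial with all exponents
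at most $9$ in a polynomial that encodes total colorings. The exponent of an edge
is a sum of two contributions, one from each end. They will be $a$ and $9-a$ with
$a\le3$ on $B$, they will be $4$ and $5$ on $N$, and both will be at most $4$
on~$Z$.

\section{Algebraic techniques}\label{sec:tech}

\subsection{Combinatorial Nullstellensatz}

\begin{theorem}[Alon~\cite{alon}]\label{thm:cn}
Let $P\in\mathbb{Q}[z_1,\dots,z_n]$ have degree $a_1+\dots+a_n$, with
$[z_1^{a_1}\cdots z_n^{a_n}]P\ne0$. If $S_i\subseteq\mathbb{Q}$ and $|S_i|>a_i$
for all $i$, then $P$ is nonzero at some point of $S_1\times\dots\times S_n$.
\end{theorem}

Given an ordered set $Y$ of variables and a set $M$ of $|Y|$ nonnegative
integers, let
\[
\Alt_M(Y)=\det(y^a)_{y\in Y,\,a\in M}.
\]
This homogeneous polynomial changes sign when two variables are swapped, and so
it vanishes when two of them are equal. Its terms correspond to the bijections
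$Y\to M$. We call the image of a variable its \emph{label}.

\subsection{Glynn's congruence}

Let $X=(X_{ij})$ be an $n\times n$ matrix of indeterminates. For an $n\times n$
matrix $A$ of nonnegative integers, put $X^A=\prod X_{ij}^{A_{ij}}$ and
$A!=\prod A_{ij}!$. For completeness we prove the next lemma, following
Lenstra~\cite[Section~6]{lenstra}.

\begin{lemma}[Glynn~\cite{glynn98,glynn10}]\label{lem:glynn}
If $p$ is prime and all row and column sums of $A$ equal $p-1$, then
$A!\,[X^A]\det(X)^{p-1}\equiv(-1)^n\pmod p$.
\end{lemma}

\begin{proof}
Let $K=\mathbb{F}_p(X_{ij})$. Since $p$th powers are additive, each matrix $Y$
over $K$ acts on the ring $K[t_1,\dots,t_n]/(t_1^p,\dots,t_n^p)$ by
$t_i\mapsto\sum_jY_{ij}t_j$. The top-degree part of this ring is spanned by
$(t_1\cdots t_n)^{p-1}$, so $Y$ acts on it by a scalar $\lambda(Y)$. The map
$\lambda$ is multiplicative and agrees with $\det^{p-1}$ on triangular matrices.
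As $X$ is a product of two triangular matrices,
\[
\det(X)^{p-1}=\lambda(X)
=[(t_1\cdots t_n)^{p-1}]\prod_i\Big(\sum_jX_{ij}t_j\Big)^{p-1}
=\sum_A\frac{((p-1)!)^n}{A!}X^A,
\]
where $A$ ranges over the matrices in the statement. Finally,
$(p-1)!\equiv-1\pmod p$.
\end{proof}

\subsection{From Eulerian sets to labels}

\begin{lemma}\label{lem:transfer}
Let $(V,B)$ be an oriented graph with all in- and out-degrees at most $4$ and
with $\diff(B)\not\equiv0\pmod5$. There are sets $I_v\subseteq\{0,1,2,3\}$ and
$J_v\subseteq\{6,7,8,9\}$, with $|I_v|=d^+_B(v)$ and $|J_v|=d^-_B(v)$, such that
\begin{equation}\label{eq:coef}
\Big[\prod_{e\in B}z_e^9\Big]\ \prod_{v\in V}
\Alt_{I_v\cup J_v}(z_e: e\in B,\ e\ni v)\ \ne\ 0.
\end{equation}
\end{lemma}

\begin{proof}
Call $0,1,2,3$ \emph{low} and $6,7,8,9$ \emph{high}. We work in the exterior
algebra over $\mathbb{Q}$ with generators $\xi_{v,a}$, for $v\in V$ and $a$ low
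or high. For $u,v\in V$, possibly equal, let
$b_{uv}=\sum_{a=0}^3\xi_{u,a}\xi_{v,9-a}$. These elements commute. Consider
\[
\Omega=\prod_{uv\in B}\ \sum_{a\text{ low or high}}\xi_{u,a}\xi_{v,9-a}
=\prod_{uv\in B}(b_{uv}-b_{vu}).
\]
A term of the first product gives the two ends of each arc labels with sum $9$.
Grouping its generators by vertex costs a sign that does not depend on the term.
Sorting them by label at each vertex then gives the signs that occur in the
determinants. So the left side of~\eqref{eq:coef} is, up to sign, the coefficient
of $\prod_v\prod_{a\in I_v\cup J_v}\xi_{v,a}$ in $\Omega$.

It therefore suffices to show that $\Omega_0\ne0$, where $\Omega_0$ is the part
of $\Omega$ with $d^+_B(v)$ low and $d^-_B(v)$ high generators at each $v$.
Expanding the second product gives
\[
\Omega_0=\sum_{D\subseteq B,\ D\text{ Eulerian}}(-1)^{|D|}
\prod_{uv\in B\setminus D}b_{uv}\prod_{uv\in D}b_{vu}.
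\]
The numbers $4-d^+_B(v)$ are nonnegative, as are the numbers $4-d^-_B(v)$, and
the two families have the same total. Hence they are the row and column sums of a
nonnegative integer matrix $C$. Multiplication by $b^C=\prod b_{uv}^{C_{uv}}$
turns the term of $D$ into $(-1)^{|D|}b^A$, for a matrix $A$ whose row and column
sums all equal $4$.

Let $\Xi=\prod_{a=0}^3\prod_v\xi_{v,a}\xi_{v,9-a}$, which is nonzero. For
commuting indeterminates $X_{uv}$, the top-degree part of
\[
\sum_A\frac{X^Ab^A}{A!}=\exp\Big(\sum_{u,v}X_{uv}b_{uv}\Big)
=\prod_{a=0}^3\exp\Big(\sum_{u,v}X_{uv}\,\xi_{u,a}\xi_{v,9-a}\Big)
\]
is $\det(X)^4\,\Xi$. Thus $b^A=\big(A!\,[X^A]\det(X)^4\big)\,\Xi$ whenever the
row and column sums of $A$ equal $4$. By Lemma~\ref{lem:glynn} with $p=5$, we get
$b^C\Omega_0=c\,\Xi$ for an integer $c\equiv(-1)^{|V|}\diff(B)\pmod5$. So $c\ne0$
and $\Omega_0\ne0$.
\end{proof}

\section{Graphs with a layout are colorable}\label{sec:color}

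We now prove Proposition~\ref{prop:color}. Fix a $5$-degenerate graph $G$ with a
layout. By~\ref{P3} and~\ref{P5}, Lemma~\ref{lem:transfer} applies to $B$ and
provides sets $I_v$ and $J_v$. We first treat the two ends of each arc of $Z$ as
separate variables, and then identify them.

\subsection{The polynomial}

Give each arc $e\in F$ a variable $z_e$. Give each vertex $v$ its own set of
\[
k_v=5-d^+_F(v)\ \ge\ 2
\]
further variables, called its \emph{legs}. One leg is named $z_v$, one leg
$y_{v,e}$ is reserved for each arc $e\in Z$ incident with $v$, and the others are
\emph{spare}. There are enough legs for this by~\ref{P3}. Put
\[
M_v=\begin{cases}
\{0,1,2,3,4,5\}\cup J_v&\text{if $v$ is the head of an arc of $N$,}\\
\{0,1,2,3,4\}\cup J_v&\text{otherwise.}
\end{cases}
\]
Let $Y_v$ consist of the legs of $v$ and the variables $z_e$ with $e\in F$
incident with $v$. Then $|Y_v|=5+d^-_F(v)=|M_v|$, so we may define
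\[
T=\prod_{v\in V}\Alt_{M_v}(Y_v)
\qquad\text{and}\qquad
\Phi=\Big[\prod_{e\in F}z_e^9\Big]\,T.
\]
Here $\Phi$ is a polynomial in the legs. It is a signed sum over
\emph{labelings}, that is, families of bijections $Y_v\to M_v$ in which the two
labels of each arc of $F$ add up to $9$.

In a labeling, each arc of $F$ carries exactly one label greater than $4$. There
are $\sum_vd^-_F(v)=|F|$ such labels in all. Hence
\begin{equation}\label{eq:low}
\text{in every labeling, all legs have labels at most $4$.}
\end{equation}

To \emph{glue} an arc $e=xv$ of $Z$ is to substitute a single variable $z_e$ for
$y_{x,e}$ and $y_{v,e}$. We regard $z_e$ as a leg of both $x$ and $v$. A leg that
has not been glued is \emph{free}.

\subsection{Gluing the first arcs}

Let $Z_0$ be the set of arcs $xv\in Z$ with $k_x=3$ and $k_v=2$. Such an arc has
$d^+_F(x)=2$ and $d^+(v)=3$, so it is red by~\ref{P4}.

\begin{lemma}\label{lem:first}
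Gluing the arcs of $Z_0$ in $\Phi$ gives a nonzero polynomial.
\end{lemma}

\begin{proof}
Let $U$ be the set of tails of the arcs of $N\cup Z_0$. These arcs are red, so
they are exactly the arcs $x\pi(x)$ with $x\in U$, and $|U|=|N|+|Z_0|$.

We prescribe labels for the legs. At a vertex $v$, take the set
$\{0,\dots,4\}\setminus I_v$, and remove $4$ from it if $v$ is the tail of an arc
of $N$. This leaves $k_v$ labels. Assign them bijectively to the legs of $v$,
putting $4$ on $z_v$ if $v\notin U$, and on $y_{v,e}$ if $v$ is the tail of
$e\in Z_0$. Let $m$ be the resulting monomial after $Z_0$ is glued. Each $z_e$
with $e\in Z_0$ has exponent at most $4+3=7$ in $m$.

Consider any labeling that contributes to $m$. Its free legs have the prescribed
labels. So the label $4$ of a vertex $x$ lies on $z_x$ if $x\notin U$, and on an
arc $e_x\in F\cup Z_0$ incident with $x$ if $x\in U$. For $x\in U$, let $q(x)$ be
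the other end of $e_x$ if $e_x\in F$, and the head of $e_x$ if $e_x\in Z_0$.

By~\eqref{eq:low}, all labels $5$ lie on arcs of $F$. Such an arc has label $5$
at one end if and only if it has label $4$ at the other. Thus $q$ maps the
vertices $x$ with $e_x\in F$ bijectively to the heads of the arcs of $N$. The
remaining $|Z_0|$ vertices of $U$ use distinct arcs of $Z_0$, because $4+4>7$, so
they use each of these arcs once. It follows that the family $(q(x))_{x\in U}$ is
a rearrangement of $(\pi(x))_{x\in U}$.

Now $q(x)$ is either $x$ or a neighbor of $x$, so $q(x)\succeq\pi(x)$
by~\ref{P2}. Hence $q(x)=\pi(x)$, and $e_x=x\pi(x)$, for all $x\in U$.

The labelings that contribute to $m$ are therefore exactly those in which all
legs have the prescribed labels and each arc of $N$ has label $4$ at its tail and
$5$ at its head. The labels left for the arcs of $B$ at $v$ form the set
$I_v\cup J_v$. So the coefficient of $m$ is, up to sign, the nonzero
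number~\eqref{eq:coef}.
\end{proof}

\subsection{Gluing the other arcs}

\begin{lemma}\label{lem:rest}
Gluing all arcs of $Z$ in $\Phi$ gives a nonzero polynomial.
\end{lemma}

\begin{proof}
Suppose that some arcs have been glued, giving a polynomial $\Phi'\ne0$. Let
$e\in Z$ be an unglued arc with ends $u$ and $w$, in either order, and let $f$ be
the current number of free legs of $w$. We claim that
\begin{equation}\label{eq:safe}
\text{if $k_u+f\ge6$, then gluing $e$ in $\Phi'$ gives a nonzero polynomial.}
\end{equation}
Suppose not, and view $\Phi'$ as a polynomial in $y_{u,e}$. Then $y_{w,e}$ is a
root. Swapping two free legs of $w$ only changes the sign of $\Phi'$, so all $f$
free legs of $w$ are roots. The $k_u-1$ other legs of $u$ are roots too, because
of the factor $\Alt_{M_u}(Y_u)$. This gives at least five distinct roots, whereas
the degree is at most $4$ by~\eqref{eq:low}. This proves~\eqref{eq:safe}.

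Call an arc $xv\in Z$ \emph{tight} if $k_x\le3$ and $k_v\le3$. In that case
$d^+_F(x)=2$ and $d^+(x)=3$, and $xv$ is the only arc of $Z$ leaving $x$.
By~\ref{P4}, a directed cycle of tight arcs would be entirely red, which
\ref{P2} forbids. So we may glue $Z$ in the following order.
\begin{enumerate}
\item Glue $Z_0$, using Lemma~\ref{lem:first}.
\item Glue the other tight arcs, taking an arc that leaves a vertex before those
that enter it. Such an arc $xv$ has $k_x=k_v=3$, and no arc of $Z_0$ is incident
with $x$. When its turn comes, all three legs of $x$ are still free,
so~\eqref{eq:safe} applies with $u=v$ and $w=x$.
\item Glue the remaining arcs. Each such arc $e$ has an end $u$ with $k_u\ge4$.
Its other end $w$ has the free legs $z_w$ and $y_{w,e}$, so~\eqref{eq:safe}
applies again.\qedhere
\end{enumerate}
\end{proof}

\subsection{Coloring the graph}

\begin{proof}[Proof of Proposition~\ref{prop:color}]
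Let $T^*$ and $\Phi^*$ be obtained from $T$ and $\Phi$ by gluing all arcs of $Z$.
Put
\[
Q=\prod_{uv\in E}(z_u-z_v)\qquad\text{and}\qquad P=Q\,T^*.
\]
The coefficient of $\prod_{e\in F}z_e^9$ in $P$ is $Q\,\Phi^*$, and $\Phi^*\ne0$
by Lemma~\ref{lem:rest}. By~\eqref{eq:low}, $\Phi^*$ has degree at most $4$ in
each $z_v$ and each spare leg, and at most $8$ in each $z_e$ with $e\in Z$.

Number the vertices $v_1,v_2,\dots$ so that each has at most five neighbors of
larger index, and take a lexicographic order on monomials with
$z_{v_1}>z_{v_2}>\cdots$. The leading monomial of $Q$ involves only the variables
$z_v$, with exponents at most $5$. Since leading monomials multiply, that of
$Q\,\Phi^*$ has all exponents at most $9$. So the homogeneous polynomial $P$
contains a monomial with all exponents at most $9$.

Given lists of size $10$, regard the colors as integers and give each spare leg
an arbitrary list of ten integers. By Theorem~\ref{thm:cn}, the variables can be
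given values from their lists so that $P\ne0$. Adjacent vertices get different
colors because $Q\ne0$. Each vertex and its incident edges get pairwise different
colors because $T^*\ne0$. This is the required total coloring.
\end{proof}

\section{Planarity argument}\label{sec:planar}

It remains to prove Proposition~\ref{prop:planar}. Let $G$ be planar with
$\Delta\le8$. We choose first the orientation, then $Z$, and then $N$.

\subsection{The orientation}

\begin{lemma}\label{lem:orient}
Every planar graph has an orientation, a vertex order and a set of red arcs that
satisfy \ref{P1}, \ref{P2} and the following condition.
\begin{itemize}
\item[$(\ast)$] For every nonempty Eulerian set $D$, some vertex is the head of
exactly one red arc of $D$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{near-triangulation} is a $2$-connected plane graph whose inner faces are
triangles. Let $H$ be one, and let $gr$ be an edge of its outer cycle. We show by
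induction on $|V(H)|$ that the lemma holds for $H-gr$ with two extra properties:
no arc leaves $g$ or $r$, and every red arc goes from an inner vertex to a vertex
other than $g$ and $r$. This is enough. Indeed, the edge $gr$ can then be
oriented either way without creating a new Eulerian set, the three conditions
pass to subgraphs, and every planar graph is a subgraph of a triangulation.

If $H$ is a triangle, orient both edges of $H-gr$ away from the third vertex,
with no red arc. Otherwise there are two cases.
\begin{enumerate}
\item \emph{The outer cycle has a chord $ab$.} It splits $H$ into
near-triangulations $H_1$ and $H_2$, with $gr$ in $H_1$. Apply induction to
$(H_1,gr)$ and $(H_2,ab)$. Order $V(H)$ by listing
$S=V(H_2)\setminus\{a,b\}$ first and $V(H_1)$ next, each in its given order. No
arc of $H_2-ab$ leaves $a$ or $b$, and none of its red arcs enters them. Also, an
inner vertex of $H_i$ has all its neighbors in $H_i$. Hence \ref{P1}, \ref{P2}
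and the extra properties hold.

No arc goes from $V(H_1)$ to $S$, so an Eulerian set has no arc between these two
sets. It is thus a vertex-disjoint union of Eulerian sets of $H_1-gr$ and
$H_2-ab$, and $(\ast)$ follows.

\item \emph{The outer cycle has no chord.} Let $v\ne r$ be the neighbor of $g$ on
this cycle, and let $w\ne g$ be the other neighbor of $v$ on it. The remaining
neighbors $u_1,\dots,u_j$ of $v$ are inner vertices of $H$, and outer vertices of
the near-triangulation $H-v$. Apply induction to $(H-v,gr)$. Add the non-red arcs
$vg$ and $vw$ and the red arcs $u_1v,\dots,u_jv$, and put $v$ first in the order.
The tails of the older red arcs are inner vertices of $H-v$, so they are not
adjacent to $v$. Hence \ref{P1}, \ref{P2} and the extra properties hold.

An Eulerian set cannot contain $vg$, since no arc leaves $g$. So if it meets $v$,
it has exactly one arc leaving $v$, and hence exactly one arc entering $v$, which
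is red. If it avoids $v$, then $(\ast)$ holds by induction.\qedhere
\end{enumerate}
\end{proof}

Fix such an orientation, order and set of red arcs for $G$.

\subsection{The set $Z$}

\begin{lemma}\label{lem:Z}
There is a partition $E=F\cup Z$ that satisfies \ref{P3} and~\ref{P4}.
\end{lemma}

\begin{proof}
Put $c(v)=4-d^+(v)\ge1$, so that the second inequality of~\ref{P3} reads
$d^-_Z(v)\le c(v)$. Since $\Delta\le8$, we have $d^-(v)\le4+c(v)\le5c(v)$. Call
$v$ \emph{hard} if $d^+(v)=3$, $d^-(v)=5$ and no red arc enters $v$. We start
with $F=E$ and move arcs to $Z$ in three steps. A hard vertex is \emph{waiting}
as long as no arc of $Z$ enters it.
\begin{enumerate}
\item While some vertex $x$ has a waiting out-neighbor and at most one
non-waiting out-neighbor, move to $Z$ all arcs from $x$ to waiting vertices. This
leaves $d^+_F(x)\le1$.

\item Let $W$ be the set of vertices that are still waiting. An in-neighbor of a
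vertex of $W$ has two out-neighbors outside $W$. So it has out-degree $3$, it has
a parent, and it has only one out-neighbor in $W$. Any $t$ vertices of $W$ thus
have $5t$ distinct in-neighbors, and a vertex $u$ is the parent of at most
$5c(u)$ of these. By Hall's theorem, applied with $c(u)$ copies of each $u$, we
can choose an in-neighbor $x_w$ of every $w\in W$ so that each $u$ is the parent
of at most $c(u)$ chosen vertices. Move the non-red arc $x_ww$ and the red arc
$x_w\pi(x_w)$ to $Z$. This leaves $d^+_F(x_w)\le1$.

At this point exactly one arc of $Z$ enters each hard vertex. Parents are not
hard, so $d^-_Z(v)\le c(v)$ for all $v$.

\item For each $v$ with $d^-_F(v)>4$, move arcs entering $v$ to $Z$, red ones
first, until $d^-_F(v)=4$. Then $d^+(v)+d^-_Z(v)=d(v)-4\le4$. If $d^+(v)=3$, then
$v$ had five entering arcs, all in $F$, so it is not hard. In this case a single
arc is moved, and it is red.
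\end{enumerate}
Now \ref{P3} holds, and every arc moved satisfies~\ref{P4}.
\end{proof}

\subsection{The set $N$}

\begin{lemma}\label{lem:N}
There is a partition $F=B\cup N$ that satisfies~\ref{P5}.
\end{lemma}

\begin{proof}
Write $\rho_S(v)$ for the number of red arcs of $S$ entering $v$. For an Eulerian
set $D\subseteq F$, condition $(\ast)$ shows that
\[
\prod_{v\in V}\big(1-\rho_D(v)\big)
=\prod_{v\in V}\Big(\big(1-\rho_F(v)\big)+\rho_{F\setminus D}(v)\Big)
\]
equals $1$ if $D$ is empty and $0$ otherwise. To expand the right side, we choose
at each $v$ either the term $1-\rho_F(v)$ or one red arc of $F\setminus D$
entering $v$. Multiplying by $(-1)^{|D|}$ and summing over $D$ gives
\[
1=\sum_N\ \diff(F\setminus N)\prod_{v:\ d^-_N(v)=0}\big(1-\rho_F(v)\big),
\]
where $N$ ranges over the sets of red arcs of $F$ with distinct heads. So
$\diff(F\setminus N)$ is not divisible by $5$ for some such $N$, and we take
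$B=F\setminus N$.
\end{proof}

Lemmas~\ref{lem:orient}, \ref{lem:Z} and~\ref{lem:N} provide a layout of $G$.
This proves Proposition~\ref{prop:planar}, and with it Theorem~\ref{thm:main}.

\section{Conclusion}

The proof gives slightly more than Theorem~\ref{thm:main}. The graph polynomial
of the total graph of $G$, that is, the product of $z_s-z_t$ over all pairs of
adjacent or incident elements, divides $P$. So it too contains a monomial with
all exponents at most $9$. In other words, the total graph of a planar graph with
$\Delta\le8$ has Alon--Tarsi number at most $10$.

On the other hand, the proof in~\cite{bps} yields a linear-time coloring
algorithm. Ours applies the Nullstellensatz to the whole graph, and we do not
know how to extract an efficient algorithm from it. It also depends on splitting
the ten exponents into two blocks of size $5-1$ and one extra pair. It would be
interesting to adapt it to nine colors, which is what Conjecture~\ref{conj} asks
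for when $\Delta=7$.

\end{document}
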